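\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{Medians, Lorentz spaces and refined Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the inequalities of Chamorro and Lemari\'e-Rieusset that bound a Lorentz norm by a product of two Besov norms. The Littlewood--Paley series is cut at a median, and the rest is H\"older's inequality and the integral of a power. No interpolation theory is used, and one argument covers the whole optimal range of indices.
\end{abstract}

\section{Introduction}

This note concerns a family of inequalities studied by D.~Chamorro and P.-G.~Lemari\'e-Rieusset \cite{CLR}. Let $1\le q<\infty$, $0<s<n/q$ and $1/p=1/q-s/n$. Following the refined Sobolev inequalities of P.~G\'erard, Y.~Meyer and F.~Oru \cite{GMO}, H.~Bahouri and A.~Cohen \cite{BC} proved the Lorentz space estimate
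\begin{equation}\label{BCineq}
\|f\|_{L^{p,r}}\le C\,\|f\|_{\dot B^{s,q}_r}^{q/p}\,\|f\|_{\dot B^{s-n/q,\infty}_r}^{1-q/p}
\end{equation}
for $r=q$, and asked about the other values of $r$. The answer given in \cite{CLR} is positive, and it comes from a more general inequality. To state it, we fix $\alpha,\beta>0$ and $q_0,q_1,r_0,r_1\in[1,\infty]$, and we put
\begin{equation}\label{indices}
\theta=\frac{\alpha}{\alpha+\beta},\qquad
\frac1p=\frac{1-\theta}{q_0}+\frac{\theta}{q_1},\qquad
\frac1{r^*}=\frac{1-\theta}{r_0}+\frac{\theta}{r_1}.
\end{equation}
As in \cite{CLR}, an element $f$ of $\dot B^{\alpha,q_0}_{r_0}\cap\dot B^{-\beta,q_1}_{r_1}$ is always taken to be the sum in $\mathcal S'$ of its Littlewood--Paley series.

\begin{Theorem}\label{main}
Assume that $q_0\ne q_1$ and $r^*\le r\le\infty$. Then every $f\in\dot B^{\alpha,q_0}_{r_0}\cap\dot B^{-\beta,q_1}_{r_1}(\mathbb R^n)$ belongs to $L^{p,r}(\mathbb R^n)$, and
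\begin{equation}\label{mainineq}
\|f\|_{L^{p,r}}\le C_0\,\|f\|_{\dot B^{\alpha,q_0}_{r_0}}^{1-\theta}\,\|f\|_{\dot B^{-\beta,q_1}_{r_1}}^{\theta},
\end{equation}
where $C_0$ depends only on $\alpha,\beta,q_0,q_1$ and $r$.
\end{Theorem}

The case $r_0=r_1=r$ is Theorem~2 of \cite{CLR}. It gives (\ref{BCineq}) when $\alpha=s$, $\beta=n/q-s$, $q_0=q$ and $q_1=\infty$. Theorems~3, 4 and~5 of \cite{CLR} give (\ref{mainineq}) for $r>r^*$, and for $r=r^*$ when $(r_0,r_1)$ lies in certain regions. Theorem~\ref{main} has no such restriction.

What we contribute is the proof: the statement is known, and there are three earlier approaches to it.
\begin{itemize}
\item In \cite{CLR}, the case $r_0=r_1$ rests on the description of $L^{p,r}$ as a real interpolation space between two auxiliary Lebesgue spaces. Theorems~4 and~5 there require, in addition, partitions of the set of frequencies and several further rounds of interpolation.
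\item V.~I.~Kolyada and F.~J.~P\'erez L\'azaro \cite[Theorem 6.3]{KP} treat arbitrary $r_0,r_1$, with Besov norms defined by the heat semigroup. Their work is the closest to ours. They estimate the rearrangement $f^*(t)$ by a sum of a high frequency term and a low frequency term, and then call on a separate lemma \cite[Lemma 5.3]{KP} to optimize the cut.
\item The theorem can also be deduced from the identity $[L^{q_0},L^{q_1}]_{\theta,r}=L^{p,r}$ and J.~Peetre's theorem \cite{P} that the spaces of means of \cite{LP} depend on their two exponents $r_0,r_1$ only through $r^*$ (see \cite[Section 3.12]{BL}). The difficulty then lies in Peetre's theorem.
\end{itemize}

Cutting a series at a variable index is an old idea, familiar from L.~I.~Hedberg's inequality \cite{H}. The trouble when $r_0\ne r_1$ is that the right index $j$ for estimating $f^*(t)$ depends on $f$ as well as on $t$, so it seems necessary to control how often each $j$ is used. This can be done by passing to slowly varying majorants, as in Lemma~3.1 and the proof of Theorem~4.1 of \cite{KP}.

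We avoid the question by cutting at a median. This bounds $f^*(t)$ by twice the \emph{minimum} of the two terms instead of their sum. Each such minimum can be integrated over the whole half-line, so we never need to know which $j$ goes with which $t$. The proof uses no auxiliary exponents, no majorants and no case distinction on $(r_0,r_1)$. We do not know of an earlier proof along these lines.

For completeness we also prove that the range of $r$ is optimal, which is part~3) of \cite[Theorem 3]{CLR}, and we settle the case $q_0=q_1$.

\begin{Theorem}\label{sharp}
Let $1\le r\le\infty$.
\begin{itemize}
\item[1)] If $q_0\neq q_1$, inequality (\ref{mainineq}) holds only if $r\ge r^*$.
\item[2)] If $q_0=q_1=p$, inequality (\ref{mainineq}) holds with $L^p$ in place of $L^{p,r}$, whatever $r_0$ and $r_1$ are. For $p<\infty$, it holds with $L^{p,r}$ if and only if $r\ge p$.
\end{itemize}
\end{Theorem}

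The hypothesis $q_0\ne q_1$ is not written in \cite[Theorem 3]{CLR}. Part~2) above shows that it is needed there, except in the cases 2b) and 2c), which it covers.

Section~\ref{spaces} fixes the notation and introduces medians. Theorem~\ref{main} is proved in Section~\ref{proof}, and Theorem~\ref{sharp} in Section~\ref{examples}.

\section{Functional spaces and medians}\label{spaces}

Take a radial function $\varphi\in\mathcal D(\mathbb R^n)$ equal to $1$ for $|\xi|\le1/2$ and to $0$ for $|\xi|\ge1$. The dyadic block $\Delta_j$, $j\in\mathbb Z$, is the Fourier multiplier with symbol $\varphi(2^{-j-1}\xi)-\varphi(2^{-j}\xi)$. This symbol vanishes unless $2^{j-1}<|\xi|<2^{j+1}$, and the $\Delta_j$ are uniformly bounded on $L^q$ for $1\le q\le\infty$.

\begin{Definition}
For $s\in\mathbb R$ and $q,r\in[1,\infty]$, the homogeneous Besov semi-norm of $f\in\mathcal S'(\mathbb R^n)$ is
$$\|f\|_{\dot B^{s,q}_r}=\big\|\big(2^{js}\|\Delta_jf\|_{L^q}\big)_{j\in\mathbb Z}\big\|_{\ell^r}.$$
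For $1\le p<\infty$, the Lorentz quasi-norm of a measurable function $f$ is
$$\|f\|_{L^{p,r}}=\big\|t^{1/p}f^*(t)\big\|_{L^r((0,\infty),\,dt/t)},$$
where $f^*(t)=\inf\{\lambda\ge0:\ |\{|f|>\lambda\}|\le t\}$.
\end{Definition}

If $0\le\lambda<f^*(t)$, the set $\{|f|>\lambda\}$ contains a set $E$ of measure $t$. Hence
\begin{equation}\label{average}
f^*(t)\le\sup_{|E|=t}\ \frac1t\int_E|f|\,dx.
\end{equation}
Our only other tool is the existence of a median.

\begin{Lemma}\label{median}
For every summable sequence $(m_k)_{k\in\mathbb Z}$ of nonnegative numbers, there is $j\in\mathbb Z$ such that
$$\sum_{k\in\mathbb Z}m_k\le2\min\Big(\sum_{k\ge j}m_k,\ \sum_{k\le j}m_k\Big).$$
\end{Lemma}
\textit{\textbf{Proof.}} We may assume that the sum $M$ is positive. Let $j$ be the least integer such that $\sum_{k\le j}m_k\ge M/2$. Then $\sum_{k<j}m_k<M/2$, so $\sum_{k\ge j}m_k>M/2$.\hfill$\blacksquare$

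\section{The refined inequality: the proof}\label{proof}

\textit{\textbf{Proof of Theorem \ref{main}.}} We measure the high frequencies in $L^{q_0}$ and the low frequencies in $L^{q_1}$:
$$U_j=\sum_{k\ge j}\|\Delta_kf\|_{L^{q_0}},\qquad V_j=\sum_{k\le j}\|\Delta_kf\|_{L^{q_1}},\qquad W_j=U_j^{1-\theta}V_j^{\theta}.$$

\paragraph{1) The Besov norms control $W$.} Since
$$2^{j\alpha}U_j=\sum_{l\ge0}2^{-l\alpha}\,\big(2^{(j+l)\alpha}\|\Delta_{j+l}f\|_{L^{q_0}}\big),$$
and similarly for $2^{-j\beta}V_j$, the triangle inequality gives the discrete Hardy inequalities
$$\|(2^{j\alpha}U_j)\|_{\ell^{r_0}}\le\frac{\|f\|_{\dot B^{\alpha,q_0}_{r_0}}}{1-2^{-\alpha}},\qquad
\|(2^{-j\beta}V_j)\|_{\ell^{r_1}}\le\frac{\|f\|_{\dot B^{-\beta,q_1}_{r_1}}}{1-2^{-\beta}}.$$
As $\alpha(1-\theta)=\beta\theta$, we have $W_j=(2^{j\alpha}U_j)^{1-\theta}(2^{-j\beta}V_j)^\theta$. H\"older's inequality then yields
\begin{equation}\label{step1}
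\|W\|_{\ell^r}\le\|W\|_{\ell^{r^*}}\le C_{\alpha,\beta}\,\|f\|_{\dot B^{\alpha,q_0}_{r_0}}^{1-\theta}\|f\|_{\dot B^{-\beta,q_1}_{r_1}}^{\theta}.
\end{equation}
Moreover $U_0$ and $V_0$ are finite, so $\sum_k\Delta_kf$ converges absolutely in $L^{q_0}+L^{q_1}$. Thus $f$ is a function, and $|f|\le\sum_k|\Delta_kf|$ almost everywhere.

\paragraph{2) Cutting at the median.} Let $E$ be a set of measure $t>0$, and put $m_k=\frac1t\int_E|\Delta_kf|\,dx$. By H\"older's inequality, $m_k\le t^{-1/q_i}\|\Delta_kf\|_{L^{q_i}}$ for $i=0,1$. So $(m_k)$ is summable, and Lemma~\ref{median} provides an index $j$ such that
$$\frac1t\int_E|f|\,dx\le\sum_km_k\le2\min\big(t^{-1/q_0}U_j,\ t^{-1/q_1}V_j\big).$$
Put $\delta=1/q_0-1/q_1\neq0$, so that $1/p-1/q_0=-\theta\delta$ and $1/p-1/q_1=(1-\theta)\delta$. By (\ref{average}),
\begin{equation}\label{step2}
t^{1/p}f^*(t)\le2\sup_{j\in\mathbb Z}\ \min\big(t^{-\theta\delta}U_j,\ t^{(1-\theta)\delta}V_j\big).
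\end{equation}

\paragraph{3) Integration.} If $U_jV_j=0$, the $j$-th minimum in (\ref{step2}) vanishes. Otherwise it equals $W_j\min(\tau^{-\theta},\tau^{1-\theta})$, where $\tau=t^\delta V_j/U_j$. This is at most $W_j$, so $\|f\|_{L^{p,\infty}}\le2\|W\|_{\ell^\infty}$. For $r<\infty$, we raise (\ref{step2}) to the power $r$, bound the supremum by the sum, and change variables from $t$ to $\tau$ in each term:
$$\|f\|_{L^{p,r}}^r\le\frac{2^r}{|\delta|}\sum_{j\in\mathbb Z}W_j^r\int_0^\infty\min(\tau^{-\theta},\tau^{1-\theta})^r\,\frac{d\tau}{\tau}
=\frac{2^r}{r\theta(1-\theta)|\delta|}\,\|W\|_{\ell^r}^r.$$
In both cases (\ref{step1}) gives (\ref{mainineq}).\hfill$\blacksquare$

\begin{Remark}
For $r<\infty$ the proof gives
$$C_0=2\,\big(r\theta(1-\theta)|\delta|\big)^{-1/r}(1-2^{-\alpha})^{\theta-1}(1-2^{-\beta})^{-\theta}.$$
With another constant it also allows $0<r_i<1$: in step 1), use the subadditivity of $\|\cdot\|_{\ell^{r_i}}^{r_i}$ in place of the triangle inequality.
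\end{Remark}

\begin{Remark}
The pointwise inequality of Hedberg type in \cite[Theorem 1]{CLR} follows from the same lemma. Let $A=\sup_k2^{k\alpha}|\Delta_kf(x)|$ and $B=\sup_k2^{-k\beta}|\Delta_kf(x)|$ be finite. If $j$ is a median of $m_k=|\Delta_kf(x)|$, then
$$\sum_k|\Delta_kf(x)|\le C\min(2^{-j\alpha}A,\,2^{j\beta}B)\le C\,A^{1-\theta}B^\theta.$$
\end{Remark}

\begin{Remark}
The argument also reproves the embedding in Peetre's theorem that was mentioned in the introduction. Let $u=\sum u_k$ in a Banach couple $(A_0,A_1)$, and form $U_j$ and $V_j$ with the norms of $A_0$ and $A_1$. Lemma~\ref{median}, applied to $m_k=\min(\|u_k\|_{A_0},t\|u_k\|_{A_1})$, bounds the $K$-functional:
$$K(t,u)\le2\sup_j\,\min(U_j,\,tV_j).$$
Steps 1) and 3) then apply to $t^{-\theta}K(t,u)$, with $\delta=1$.
\end{Remark}

\section{Sharpness of the indices}\label{examples}

As in \cite{BC} and \cite{CLR}, we test the inequality on a sum of $L$ well separated pieces living at different scales. We take wave packets as pieces, which lets us bound the Lorentz norm from below without duality. They are complex valued, but this is harmless: (\ref{mainineq}) for real functions implies it for complex ones, by separating real and imaginary parts.

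Fix $\phi\in\mathcal S(\mathbb R^n)$ with spectrum in $\{|\xi|\le1/4\}$ and with $|\phi|\ge2$ on some ball $B$. Let $\kappa\ne0$, let $J$ be a set of $L$ integers, and let $\omega_j$, $j\in J$, be real numbers. With $e_1=(1,0,\dots,0)$, put
$$\mu_j=2^{-j\kappa},\qquad w_j(x)=\mu_j^{-1/p}e^{i\omega_jx_1}\phi(\mu_j^{-1/n}x),\qquad f_L(x)=\sum_{j\in J}w_j(x-jRe_1).$$
Then $\|w_j\|_{L^q}=\mu_j^{1/q-1/p}\|\phi\|_{L^q}$, and the spectrum of $w_j$ lies in the ball with centre $\omega_je_1$ and radius $\mu_j^{-1/n}/4$.

Each $w_j$ tends to $0$ at infinity. So for $R$ large enough we have $|f_L|\ge\mu_j^{-1/p}$ on the ball $jRe_1+\mu_j^{1/n}B$, for every $j\in J$. Hence $f_L^*(t)\ge\mu_j^{-1/p}$ for $t<|B|\mu_j$, and
$$t^{1/p}f_L^*(t)\ge(2^{-|\kappa|}|B|)^{1/p}\qquad\text{for}\quad 2^{-|\kappa|}|B|\mu_j<t<|B|\mu_j.$$
These $L$ intervals are disjoint, and each has measure $|\kappa|\log2$ for $dt/t$. Therefore
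\begin{equation}\label{lower}
\|f_L\|_{L^{p,r}}\ge c\,L^{1/r},
\end{equation}
with $c>0$ independent of $L$.

\medskip
\noindent\textit{\textbf{Proof of Theorem \ref{sharp}.}}

\paragraph{1) Case $q_0\ne q_1$.} Choose $\kappa=(\alpha+\beta)/\delta$, where $\delta=1/q_0-1/q_1$, and $\omega_j=2^j$. Take $J=\{1,\dots,L\}$ if $\kappa\le n$, and $J=\{-L,\dots,-1\}$ otherwise. In both cases $\mu_j^{-1/n}\le2^j$ for $j\in J$, so $\Delta_kw_j=0$ when $|k-j|\ge2$. By the choice of $\kappa$,
$$2^{j\alpha}\|w_j\|_{L^{q_0}}=\|\phi\|_{L^{q_0}},\qquad 2^{-j\beta}\|w_j\|_{L^{q_1}}=\|\phi\|_{L^{q_1}}.$$
It follows that $\|f_L\|_{\dot B^{\alpha,q_0}_{r_0}}\le CL^{1/r_0}$ and $\|f_L\|_{\dot B^{-\beta,q_1}_{r_1}}\le CL^{1/r_1}$, uniformly in $R$. Together, (\ref{mainineq}) and (\ref{lower}) give $L^{1/r}\le CL^{1/r^*}$ for all $L$, whence $r\ge r^*$.

\paragraph{2) Case $q_0=q_1=p$.} Step 1) of Section~\ref{proof} did not use $q_0\neq q_1$. Lemma~\ref{median}, applied to $m_k=\|\Delta_kf\|_{L^p}$, gives an index $j$ such that
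$$\|f\|_{L^p}\le2\min(U_j,V_j)\le2W_j.$$
By (\ref{step1}) this proves the $L^p$ estimate. The $L^{p,r}$ estimate for $r\ge p$ follows, since $L^p\subset L^{p,r}$.

Conversely, let $p<\infty$ and choose $\kappa=-1$, $\omega_j=1$ and $J=\{1,\dots,L\}$. The spectrum of $f_L$ lies in $\{3/4\le|\xi|\le5/4\}$, so both Besov norms are at most $C\|f_L\|_{L^p}$. As $R\to\infty$, the norm $\|f_L\|_{L^p}$ tends to $L^{1/p}\|\phi\|_{L^p}$. Thus (\ref{mainineq}) and (\ref{lower}) give $L^{1/r}\le CL^{1/p}$ for all $L$, whence $r\ge p$.\hfill$\blacksquare$

\end{document}
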